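\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\wt}{\widetilde}

\title[L\'evy generators in the Bessel framework]
{A sharp multiplier theorem and weak type $(1,1)$ estimates for all L\'evy generators in the Bessel framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-L$ generate an arbitrary Hankel convolution semigroup of order $\nu>-1/2$, or an arbitrary rotation invariant L\'evy process in $\R^n$, $n=2\nu+2\ge 2$. We prove that spectral multipliers of $L$ satisfying H\"ormander's condition of order $s>\max\{\nu+1,\frac{2\nu+2}{2\nu+1}\}$ are of weak type $(1,1)$, and that this threshold is sharp. In $\R^n$ it equals $n/2$ for $n\ge3$, and $2$ for $n=2$. We also prove the weak type $(1,1)$ of the associated maximal operators and $g$-functions, in both the classical and the exotic Bessel settings, and of the maximal operator of the convolution powers of any rotation invariant probability measure. No regularity, moment or scaling assumptions are made, and the constants do not depend on $L$.
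\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Consider, on $\R_+=(0,\infty)$, the Bessel operator and its natural measure
$$
B_\nu=-\frac{d^2}{dx^2}-\frac{2\nu+1}{x}\frac{d}{dx},\qquad d\eta_\nu(x)=x^{2\nu+1}\,dx.
$$
We keep the symbol $B_\nu$ for the classical self-adjoint extension, which is diagonalized by the functions $j(x\xi)$, where $j(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z)$. Endpoint mapping properties of operators built from its heat and Poisson semigroups were determined in \cite{BHNV}. Langowski and Nowak \cite{LN} did the same for the exotic extension introduced in \cite{NSS}.

These two semigroups belong to a much larger family. For $\nu>-1/2$, Kingman \cite{Ki} showed that the continuous Hankel convolution semigroups of probability measures are precisely the semigroups $\exp(-tL)$ with $L=\psi(\sqrt{B_\nu})$ and
\begin{equation}\label{LK}
\psi(\xi)=a\xi^2+\int_{\R_+}\big(1-j(r\xi)\big)\,d\Pi(r),\qquad a\ge0,\quad \Pi\ge 0,\quad\int_{\R_+}\min(1,r^2)\,d\Pi(r)<\infty .
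\end{equation}
When $\nu=n/2-1$, the operators $-\psi(\sqrt{-\Delta})$ are the generators of all rotation invariant L\'evy processes in $\R^n$. The methods of \cite{BHNV,LN} rest on pointwise kernel bounds, and in this generality there are none. The transition measures may charge spheres, and $\psi$ may oscillate, be bounded, or grow arbitrarily slowly. Abstract semigroup theory gives maximal theorems and holomorphic multipliers on $L^p$, $1<p<\infty$, see \cite{St1,St2,CD}. At $p=1$ the abstract maximal theorem is false \cite{Or}.

The purpose of this paper is to show that the endpoint theory nevertheless holds for the whole family \eqref{LK}, with constants depending only on $\nu$. The main result, Theorem \ref{thm:mult}, says that $F(L)$ is of weak type $(1,1)$ whenever $F$ satisfies H\"ormander's condition of an order greater than
$$
s_\nu=\max\Big\{\nu+1,\ \frac{2\nu+2}{2\nu+1}\Big\},
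$$
and that $s_\nu$ cannot be lowered. In $\R^n$ this concerns all functions, not only radial ones. Thus for $n\ge3$ every isotropic L\'evy operator obeys the multiplier theorem with the same order $n/2$ as the Laplacian. In the plane the correct order is $2$ instead of $1$. Theorem \ref{thm:max} gives the weak type $(1,1)$ of the semigroup maximal operator, of the vertical $g$-function, and of the maximal operator of convolution powers. Theorem \ref{thm:exo} adds power weights and the exotic framework.

The closest earlier results are the following. For $\psi(\xi)=\xi^2$ the multiplier theorem is classical, see \cite{Ho,GS,KP}. The weak type $(1,1)$ problem for convolution powers goes back to Bellow, Jones and Rosenblatt \cite{BJR}, who worked on $\mathbb{Z}$. The known positive answers assume unimodality, moment conditions or regularity of the Fourier transform, see \cite{BJR,BC,We,Cu} and also \cite{HR}. Theorem \ref{thm:max} settles the corresponding problem for all rotation invariant measures in $\R^n$, $n\ge2$.

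At a single frequency scale our analysis uses two old ideas. Radial Fourier transforms locally form a Beurling algebra \cite{Ga}, and smooth functions operate on such algebras. The latter is due to Leblanc \cite{Le}, in whose work the exponent $s_\nu$ originates. For $p>1$, single scale bounds can be combined by the localization methods of Carbery \cite{Car} and Seeger \cite{Se}. These methods do not reach $p=1$. Indeed, our kernels are no more regular than spherical measures, and the lacunary spherical maximal operator is not of weak type $(1,1)$ \cite{Lac}.

The new point is to expand $F(\psi)$ in the jumps that are long compared with the wavelength. Terms containing at least two long jumps are summable over the frequency scales. The term with exactly one long jump is treated by a second stopping argument, applied after the jump has been made. This is in the spirit of Tao's factorization in \cite{Tao}. We also borrow devices from Dixmier \cite{Di} and from Duong and McIntosh \cite{DM}.

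Two cases are left open. We do not treat the critical order $s=s_\nu$. Also, $s_\nu\to\infty$ as $\nu\to-1/2$, and we do not solve the problem of \cite{BJR} for general symmetric measures on the line.

\subsection*{Structure of the paper}
Section \ref{sec:tech} collects the tools, and Section \ref{sec:ker} contains the basic kernel estimates. Spectral multipliers are studied in Section \ref{sec:mult}, and maximal operators and $g$-functions in Section \ref{sec:max}. Section \ref{sec:exo} deals with power weights and the exotic setting.

\subsection*{Notation}
Until Section \ref{sec:exo} we fix $\nu>-1/2$ and put
$$
\eta=\eta_\nu,\qquad \alpha=\nu+1/2,\qquad \beta=\min(1,\alpha),\qquad\text{so that}\quad s_\nu=(\alpha+1/2)/\beta .
$$
Constants implied by $\lesssim$ and $\simeq$ never depend on $\psi$. We fix a smooth even function $\chi$ with $\1_{[-1,1]}\le\chi\le\1_{[-2,2]}$. On $\R_+$ we set $\theta(\xi)=\chi(\xi)-\chi(2\xi)$, which is supported in $I=[1/2,2]$. We also fix $\wt\theta\in C_c^\infty((1/4,4))$ equal to $1$ on $I$.

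\subsection*{Basic terminology}
A \emph{L\'evy exponent} is a function $\psi\not\equiv0$ of the form \eqref{LK}. Two settings are treated simultaneously:
\begin{itemize}
\item $X=(\R_+,d\eta)$ and $D=\sqrt{B_\nu}$;
\item $X=(\R^n,dx)$ and $D=\sqrt{-\Delta}$, provided that $\nu=n/2-1$.
\end{itemize}
In both, $L=\psi(D)$, and $|E|$ is the measure of $E\subset X$. The \emph{weak norm} of an operator $T$ is the least $C$ such that $\lambda|\{|Tf|>\lambda\}|\le C\|f\|_1$ for $\lambda>0$ and $f\in L^1\cap L^2$. A function $F$ on $\R_+$ satisfies \emph{H\"ormander's condition of order $s$} if
$$
\|F\|_{(s)}=\sup_{t>0}\|\theta F(t\,\cdot)\|_{C^s}<\infty ,
$$
where $C^s$ is the H\"older space.

\section{Technical preparation} \label{sec:tech}

\subsection{Bessel functions and Hankel convolution}
For the facts in this subsection see \cite{Wat,Ki}. The function $j$ is even and entire, and
\begin{equation}\label{j1}
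1-j(z)\simeq\min(1,z^2),\qquad \inf_{z>0} j(z)>-1 .
\end{equation}
For $z$ bounded away from $0$,
\begin{equation}\label{j2}
j(z)=c_\nu z^{-\alpha}\operatorname{Re}\big[e^{i(z-\pi\alpha/2)}(1+p(z))\big],\qquad |p^{(l)}(z)|\lesssim z^{-l-1},\quad l\ge0 .
\end{equation}
Let $\A_r=j(rD)$. In $\R^n$ this is the mean over spheres of radius $r$, and on $\R_+$
\begin{equation}\label{transl}
\A_rf(x)=c'_\nu\int_0^\pi f\big(\sqrt{x^2+r^2-2xr\cos t}\big)\sin^{2\nu}t\,dt .
\end{equation}
In both cases $\A_r$ is a symmetric Markov operator which moves supports by at most $r$.

Let $\M$ be the space of functions
$$
m(\xi)=\int_{[0,\infty)}j(r\xi)\,d\mu_m(r),\qquad\xi>0,
$$
where $\mu_m$ is a complex measure, and let $\|m\|$ be the total variation of $\mu_m$. This is a Banach algebra with a dilation invariant norm. Since $m(D)=\int\A_r\,d\mu_m(r)$, we have $\|m(D)\|_{L^1\to L^1}\le\|m\|$. By weak-$*$ compactness, the unit ball of $\M$ is closed under pointwise limits, and hence under averaging.

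If $d\mu_m=K\,d\eta$, we call $K$ the \emph{density} of $m$. An even function $m\in C_c^\infty(\R)$ has the Schwartz density $K(x)=c''_\nu\int m(\xi)j(x\xi)\,d\eta(\xi)$. If $\vartheta$ stays in a bounded subset of $C_c^\infty(\R_+)$ and $u\in\R$, then \eqref{j2} and integration by parts show that the density of $e^{iu\xi}\vartheta(\xi)$ satisfies, for each $M$,
\begin{equation}\label{wave}
|K(x)|\lesssim(1+x)^{-\alpha}\sum_\pm(1+|u\pm x|)^{-M} .
\end{equation}

\subsection{Calder\'on--Zygmund decomposition}
Let $\varphi\in\M$ have the density $\1_{(0,1)}/\eta((0,1))$, and let $P_\rho=\varphi(\rho D)$. Then $\varphi$ is even and entire, with $\varphi(0)=1$. Write $Q(x,\rho)$ for balls in $X$. The integral kernel of $P_\rho$ satisfies
\begin{equation}\label{P}
0\le P_\rho(x,y)\lesssim |Q(x,\rho)|^{-1}\1_{\{|x-y|\le\rho\}} .
\end{equation}
This is obvious in $\R^n$, and on $\R_+$ when $x\le2\rho$. For $x>2\rho$ it holds because only angles $t\lesssim\rho/x$ contribute in \eqref{transl}.

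\begin{lem}\label{lem:CZ}
Let $f\in L^1\cap L^2$ and $\lambda>0$. There are functions $b_i$ supported in balls $Q_i$ of radii $\rho_i$ such that
$$
f=g+\sum_ih_i,\qquad h_i=b_i-P_{\rho_i}b_i,
$$
with unconditional convergence in $L^1\cap L^2$, and
$$
\|g\|_2^2\lesssim\lambda\|f\|_1,\qquad\sum_i\|b_i\|_1\lesssim\|f\|_1,\qquad\sum_i|3Q_i|\lesssim\|f\|_1/\lambda .
$$
Moreover, for $m\in\M$,
\begin{equation}\label{off}
\int_{X\setminus3Q_i}|m(D)h_i|\le2\min\Big\{|\mu_m|\big((\rho_i,\infty)\big),\ \big\|m\,(1-\varphi(\rho_i\,\cdot))\big\|\Big\}\,\|b_i\|_1 .
\end{equation}
\end{lem}

\begin{proof}
Take the usual decomposition at height $\lambda$ in the doubling space $X$, with boundedly overlapping balls and $\|b_i\|_1\lesssim\lambda|Q_i|$. As in \cite{DM}, add $\sum_iP_{\rho_i}b_i$ to the good part. By \eqref{P}, $|P_{\rho_i}b_i|\lesssim\lambda\1_{2Q_i}$. By duality and the Hardy--Littlewood maximal theorem, $\|\sum\1_{2Q_i}\|_2^2\lesssim\sum|Q_i|$. The bound \eqref{off} holds because $h_i$ is supported in $2Q_i$.
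\end{proof}

\subsection{L\'evy exponents}\label{ssec:levy}
To a L\'evy exponent we attach the continuous non-increasing function
$$
H(\rho)=a\rho^{-2}+\int_{\R_+}\min(1,r^2/\rho^2)\,d\Pi(r),\qquad\rho>0 .
$$
Note that $\rho^2H(\rho)$ is non-decreasing, and that $\psi(\xi)\simeq H(1/\xi)$ by \eqref{j1}. In particular, $\psi$ takes comparable values at comparable points. Fix $C_0=C_0(\nu)$ so large that $H(1)=C_0$ implies $\psi>4$ on $[1,\infty)$. We call $\psi$ \emph{normalized} if $H(1)=C_0$.

If $a>0$, then $H$ maps onto $\R_+$, so for each $t>0$ some dilate of $t\psi$ is normalized. A general $\psi$ is the pointwise limit of the exponents $\psi(\xi)+\varepsilon\xi^2$.

\subsection{Beurling algebras}
For a function $m$ on $I$ and $R\ge1$ put
$$
\|m\|_{[R]}=\inf\Big\{\int_\R(1+|u|/R)^\alpha\,d|\sigma|(u)\ :\ m(\xi)=\int_\R e^{iu\xi}\,d\sigma(u)\ \text{ for }\xi\in I\Big\} .
$$
These are Banach algebra norms, and $\|m\|_{[R']}\le\|m\|_{[R]}\le(R'/R)^\alpha\|m\|_{[R']}$ for $R\le R'$.

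\begin{lem}\label{lem:beu}
Let $R\ge1$.
\begin{itemize}
\item[(a)] $\|\theta m\|\lesssim\|m\|_{[1]}$.
\item[(b)] If $|m^{(l)}|\lesssim R^l$ on $[1/4,4]$ for each $l\ge0$, then $\|m\|_{[R]}\lesssim R^{1/2}$.
\item[(c)] If $\rho\le1$, then $\|1-j(\rho\,\cdot)\|_{[1]}\lesssim\rho^2$.
\item[(d)] If $\rho\ge1$ and $|q^{(l)}(z)|\lesssim z^{-l}$ for each $l\ge0$, then $\|(jq)(\rho\,\cdot)\|_{[R]}\lesssim\rho^{-\alpha}+R^{-\alpha}$.
\end{itemize}
\end{lem}

\begin{proof}
Integrating \eqref{wave} gives $\|e^{iu\xi}\theta\|\lesssim(1+|u|)^\alpha$, hence (a). For (b), apply the Cauchy--Schwarz inequality and Plancherel's theorem to $\wt\theta m$. Items (c) and (d) follow from (b) with $R=1$, from \eqref{j2}, and from $\|e^{\pm i\rho\xi}\|_{[R]}\le(1+\rho/R)^\alpha$.
\end{proof}

Let $\G$ be the set of functions $G$ on $\R$ with $|G|\le1$ and Fourier spectrum in $[-1,1]$. Its elements are entire. It is closed under translations and, by Bernstein's inequality, under differentiation. The next lemma is a version of Leblanc's estimate \cite{Le}.

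\begin{lem}\label{lem:leb}
Let $G\in\G$, and let $g$ be real with $\|g\|_{[1]}\le M$. Then
$$
\|G(g)-G(0)\|_{[1]}\lesssim M+M^{s_\nu} .
$$
If $M\ge1$ and $R=M^{1/\beta}$, then also $\|G(g)\|_{[R]}\lesssim R^{1/2}$.
\end{lem}

\begin{proof}
For $M\le1$ use the Taylor series of $G$. Let $M\ge1$. Represent $g$ by a Hermitian measure $\sigma$ with $\int(1+|u|)^\alpha d|\sigma|\le2M$. Split $g=g_1+g_2$ according to $|u|\le R$ and $|u|>R$. Then $\|g_2\|_{[R]}\lesssim MR^{-\alpha}\le1$. The function $g_1$ is real on $\R$, and $|g_1^{(l)}|\le2MR^{l-\beta}=2R^l$ for $l\ge1$. By the chain rule and Lemma \ref{lem:beu}(b), $\|G^{(k)}(g_1)\|_{[R]}\lesssim R^{1/2}$ uniformly in $k\ge0$. The expansion $G(g)=\sum_kG^{(k)}(g_1)g_2^k/k!$ gives the second assertion. The first follows, since $R^{\alpha+1/2}=M^{s_\nu}$.
\end{proof}

\section{Kernel estimates} \label{sec:ker}

We first isolate the contribution of a single long jump. Given $\tau\ge2$, put
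\begin{equation}\label{U}
U=\tau^{1/\beta},\qquad j_1(z)=j(z)\big(1-\chi(z/U)\big),\qquad\psi_1(\xi)=\int_{[1,\infty)}j_1(r\xi)\,d\Pi(r) .
\end{equation}
Observe that $\tau\le U$, $\tau\le U^\alpha$ and $\tau U^{1/2}\le\tau^{s_\nu}$. If $\psi$ is normalized, then $\Pi([1,\infty))\le C_0$, and so $\|\psi_1\|\lesssim1$.

\begin{lem}\label{lem:dec}
Let $\psi$ be normalized, $G\in\G$ and $\tau\ge2$. Then, on $\R_+$,
\begin{equation}\label{dec}
G(\tau\psi)\chi=m_0-\tau\psi_1\sum_{k\ge0}(c_k\theta+w_k)(2^k\,\cdot),
\end{equation}
where $|c_k|\le1$, the functions $w_k$ are smooth and supported in $I$, and
\begin{equation}\label{dec1}
\|m_0\|+\sum_k\|w_k\|\lesssim\tau^{s_\nu}\log\tau .
\end{equation}
There are numbers $\gamma_k\ge0$ with $\sum_k\gamma_k\lesssim\log\tau$ such that
\begin{equation}\label{dec2}
|w_k|\lesssim\min(1,\gamma_kU),\qquad|w_k^{(l)}|\lesssim\gamma_kU^l,\quad l\ge1 .
\end{equation}
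Moreover, $\|G(\tau\psi)\chi\|\lesssim\tau^{s_\nu+2}$.
\end{lem}

\begin{proof}
Let $j_0=j-j_1$ and $\psi_0=\psi+\psi_1$. Since $U\ge2$, on $(0,2]$ the function $\psi_0$ is given by \eqref{LK} with $j_0$ in place of $j$. We shall use the partition $\chi=\sum_{k\ge0}\theta(2^k\cdot)$ on $\R_+$.

\emph{Short jumps.} Put
$$
d_k=\tau\,\Pi\big((2^{k+2}U,\infty)\big),\qquad\gamma_k=a4^{-k}+\int_{(0,2^{k+2}U]}\min(1,4^{-k}r^2)\,d\Pi(r) .
$$
The normalization gives
$$
\gamma_k\lesssim1,\qquad\sum_k\gamma_k\lesssim\log\tau,\qquad\sum_k|d_k-d_{k+1}|\lesssim\tau .
$$
For $\xi\in I$ we have $\tau\psi_0(2^{-k}\xi)=d_k+g_k(\xi)$, where
$$
g_k(\xi)=\tau a4^{-k}\xi^2+\tau\int_{(0,2^{k+2}U]}\big(1-j_0(2^{-k}r\xi)\big)\,d\Pi(r) .
$$
By Lemma \ref{lem:beu}, $\|g_k\|_{[1]}\lesssim\tau\gamma_k$. Hence Lemmas \ref{lem:beu}(a) and \ref{lem:leb} give
\begin{equation}\label{short}
\sum_k\big\|\theta\,[G(d_k+g_k)-G(d_k)]\big\|\lesssim\sum_k\big(\tau\gamma_k+(\tau\gamma_k)^{s_\nu}\big)\lesssim\tau^{s_\nu}\log\tau .
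\end{equation}
On the other hand, the function
$$
\sum_{k\ge0}G(d_k)\theta(2^k\cdot)=G(d_0)\chi+\sum_{k\ge1}\big(G(d_k)-G(d_{k-1})\big)\chi(2^k\cdot)
$$
has norm $\lesssim\tau$. Therefore
\begin{equation}\label{short2}
\|G(\tau\psi_0)\chi\|\lesssim\tau^{s_\nu}\log\tau .
\end{equation}
Both \eqref{short} and \eqref{short2} apply also to $G'$.

Define $c_k=G'(d_k)$ and $w_k=\theta\,[G'(d_k+g_k)-G'(d_k)]$. The sum in \eqref{dec} is then $G'(\tau\psi_0)\chi$. On $I$ we have $|g_k|\lesssim\tau\gamma_k\le\gamma_kU$ and, by \eqref{j2},
$$
|g_k^{(l)}|\lesssim\tau\gamma_kU^{l-\beta}=\gamma_kU^l,\qquad l\ge1 .
$$
The chain rule now gives \eqref{dec2}.

\emph{At least two long jumps.} Expanding $G$ about $\tau\psi_0$, we see that \eqref{dec} holds with
$$
m_0=G(\tau\psi_0)\chi+\tau\int_{[1,\infty)}j_1(r\,\cdot)Z\chi\,d\Pi(r),\qquad Z=\sum_{l\ge2}\frac{(-1)^l}{l!}G^{(l)}(\tau\psi_0)(\tau\psi_1)^{l-1} .
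$$
We claim that $\|j_1(r\,\cdot)Z\chi\|\lesssim U^{1/2}$ uniformly in $r$. Fix $r$ and put $\rho_k=2^{-k}r$. The function $j_1(\rho_k\cdot)$ vanishes on $I$ unless $\rho_k\ge U/2$, so we consider only such $k$. By Lemma \ref{lem:beu}(a),(d),
$$
\big\|\theta\,j_1(\rho_k\cdot)Z(2^{-k}\cdot)\big\|\lesssim\rho_k^\alpha\,\|j_1(\rho_k\cdot)\|_{[\rho_k]}\,\|Z(2^{-k}\cdot)\|_{[\rho_k]}\lesssim\|Z(2^{-k}\cdot)\|_{[\rho_k]} .
$$
Lemma \ref{lem:leb}, with $M\simeq\tau$, gives $\|G^{(l)}(d_k+g_k)\|_{[\rho_k]}\lesssim U^{1/2}$ uniformly in $l$. Further, by Lemma \ref{lem:beu}(d),
$$
e_k:=\|\tau\psi_1(2^{-k}\cdot)\|_{[\rho_k]}\lesssim\tau\int_{[2^{k-1}U,\infty)}(2^{-k}r')^{-\alpha}\,d\Pi(r')+\tau\rho_k^{-\alpha} .
$$
Summing geometric series, we get $\sum_ke_k\lesssim\tau U^{-\alpha}\le1$. It follows that $\|Z(2^{-k}\cdot)\|_{[\rho_k]}\lesssim U^{1/2}e_k$, and the claim is proved.

Together with \eqref{short} and \eqref{short2}, the claim gives \eqref{dec1}. The last assertion follows from \eqref{dec}, \eqref{dec1}, and \eqref{short2} applied to $G'$.
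\end{proof}

Recall that the Littlewood--Paley decomposition writes each $F\in C^s(\R)$, $s>0$, as
\begin{equation}\label{LP}
F=C_s\|F\|_{C^s}\sum_{\tau=2,4,8,\ldots}\tau^{-s}G_\tau(\tau\,\cdot),\qquad G_\tau\in\G .
\end{equation}

\begin{pro}\label{prop:ker}
There is an integer $N=N(\nu)$ with the following property. Let $\psi$ be a L\'evy exponent, let $t,\rho>0$, and let $F$ be supported in $[1/4,4]$ with $\|F\|_{C^N}\le1$. Then $m=F(t\psi)$ belongs to $\M$, and
\begin{itemize}
\item[(a)] $\|m\|\lesssim1$;
\item[(b)] $|\mu_m|\big((\rho,\infty)\big)\lesssim(tH(\rho))^{1/2}$;
\item[(c)] $\|m\,(1-\varphi(\rho\,\cdot))\|+|\mu_m|\big([0,3\rho)\big)\lesssim(tH(\rho))^{-1/2}$.
\end{itemize}
\end{pro}

\begin{proof}
The left-hand sides are weak-$*$ lower semicontinuous. By Section \ref{ssec:levy} we may thus assume that $t=1$ and that $\psi$ is normalized. Then $m=m\chi$. Item (a) follows from \eqref{LP} and the last assertion of Lemma \ref{lem:dec}, with any fixed number $N_0>s_\nu+2$ of derivatives.

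If $\rho\ge1$, then (c) follows from (a). If $\rho<1$, then $\rho^2\le C_0/H(\rho)$ and $\|\chi\,(1-\varphi(\rho\,\cdot))\|\lesssim\rho^2$. Also, $m=m\chi$ has a bounded density, so $|\mu_m|([0,3\rho))\lesssim\rho^{2\alpha+1}\le\rho$. This proves (c).

To prove (b) we work with operators on $L^1(\R_+,d\eta)$. Let $S=e^{-L}$ and $y\in\R$. The function
$$
E_y(z)=\exp(iye^{-z})-1-(e^{iy}-1)e^{-z}
$$
satisfies $\|\theta E_y(2^l\cdot)\|_{C^{N_0}}\lesssim2^{-|l|}(1+|y|)^{N_0}$ for $l\in\mathbb{Z}$. By (a), $\|e^{iyS}\|\lesssim(1+|y|)^{N_0}$.

Let $\zeta$ be the operator of multiplication by $\min(1,x/\rho)$. Then $\|[\A_r,\zeta]\|\le\min(1,r/\rho)$. The measure $\mu$ of $e^{-\psi}$ is a probability measure, so by \eqref{j1}
$$
\|[S,\zeta]\|\le\int\min(1,r/\rho)\,d\mu(r)\lesssim\big(1-e^{-\psi(1/\rho)}\big)^{1/2}\lesssim H(\rho)^{1/2} .
$$
The formula $[e^{iyS},\zeta]=i\int_0^ye^{iy'S}[S,\zeta]e^{i(y-y')S}\,dy'$ then gives
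$$
\|[e^{iyS},\zeta]\|\lesssim(1+|y|)^{2N_0+1}H(\rho)^{1/2} .
$$
Write $F(z)=F_1(e^{-z})$, with $F_1$ compactly supported in $(0,1)$, and apply Fourier inversion to $F_1$. For $N=2N_0+3$ we obtain $\|[F(L),\zeta]\|\lesssim H(\rho)^{1/2}$.

Finally, let $f_\varepsilon=\1_{(0,\varepsilon)}/\eta((0,\varepsilon))$. As $\varepsilon\to0$ we have $\|\zeta f_\varepsilon\|_1\to0$, and $F(L)f_\varepsilon\,d\eta\to\mu_m$ in the weak-$*$ sense. Hence
$$
|\mu_m|((\rho,\infty))\le\liminf_{\varepsilon\to0}\|\zeta F(L)f_\varepsilon\|_1\lesssim H(\rho)^{1/2} .\qedhere
$$
\end{proof}

Combining this with \eqref{off}, we get, for $F$ supported in $[1/4,4]$ and $h_i$ as in Lemma \ref{lem:CZ},
\begin{equation}\label{key}
\int_{X\setminus3Q_i}|F(tL)h_i|\lesssim\|F\|_{C^N}\min\Big\{tH(\rho_i),\frac1{tH(\rho_i)}\Big\}^{1/2}\|b_i\|_1 .
\end{equation}

\section{Spectral multipliers} \label{sec:mult}

For the Laplacian and the Bessel operator the following is well known.

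\begin{thm}[{\cite{Ho,GS,KP}}]\label{thm:cls}
If $s>\nu+1$ and $\|F\|_{(s)}<\infty$, then $F(D^2)$ is of weak type $(1,1)$.
\end{thm}

Our main result is its sharp counterpart for arbitrary L\'evy exponents.

\begin{thm}\label{thm:mult}
Let $\nu>-1/2$. Let $X=(\R_+,d\eta_\nu)$, or $X=\R^n$ with $n=2\nu+2$.
\begin{itemize}
\item[(a)] Let $s>s_\nu$. For every L\'evy exponent $\psi$, the operator $L=\psi(D)$ satisfies
$$
\big|\{|F(L)f|>\lambda\}\big|\le C_{\nu,s}\,\|F\|_{(s)}\frac{\|f\|_1}{\lambda},\qquad\lambda>0 .
$$
Consequently, $\|F(L)\|_{L^p\to L^p}\le C_{\nu,s,p}\|F\|_{(s)}$ for $1<p<\infty$.
\item[(b)] There is a bounded L\'evy exponent $\psi$ such that, for every $0<s<s_\nu$, the operator $F(L)$ fails to be of weak type $(1,1)$ for some $F$ with $\|F\|_{(s)}<\infty$.
\end{itemize}
\end{thm}

Note the phase transition at $\nu=1/2$. From there on the threshold is that of Theorem \ref{thm:cls}, and below it the threshold is strictly larger.

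The $L^1$ bound in Lemma \ref{lem:dec} is too weak for the sharp result. We replace it by the following decomposition.

\begin{lem}\label{lem:split}
Assume that $a>0$, and fix $\varepsilon>0$. Let $G\in\G$, $\tau\ge2$, $t>0$ and $A=\tau^{s_\nu+\varepsilon}$. For $f\in L^1\cap L^2$ and $\lambda>0$ there are a set $\Omega$ and a decomposition $\wt\theta(tL)G(\tau tL)f=u+v$ such that
$$
\|u\|_2^2\lesssim A^2\lambda\|f\|_1,\qquad\int_{X\setminus\Omega}|v|\lesssim A\|f\|_1,\qquad|\Omega|\lesssim\|f\|_1/\lambda ,
$$
and $u=\1_{[1/C,C]}(tL)u$ with $C=C(\nu)$.
\end{lem}

\begin{proof}
After a dilation of $X$ we may assume that $t=1$ and that $\psi$ is normalized. Put $f_0=\wt\theta(L)f$. Then $f_0=\chi(D)f_0$, and $\|f_0\|_1\lesssim\|f\|_1$ by Proposition \ref{prop:ker}. Let $\mathcal{K}$ be the finite set of those $k\ge0$ for which $\theta(2^k\cdot)$ or $w_k(2^k\cdot)$ is nonzero somewhere on the support of $\wt\theta(\psi)$. For $k\in\mathcal{K}$ we have $\psi\simeq1$ on the support of $\wt\theta(2^k\cdot)$. This will ensure the spectral localization of $u$.

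By \eqref{dec},
\begin{equation}\label{three}
G(\tau L)f_0=m_0(D)f_0-\tau\sum_{k\in\mathcal{K}}c_k\theta(2^kD)\psi_1(D)f_0-\tau\sum_{k\in\mathcal{K}}\wt\theta(2^kD)z_k,
\end{equation}
where $z_k=w_k(2^kD)\psi_1(D)f_0$. We decompose the three terms separately.

The first term goes into $v$, by \eqref{dec1}.

For the second, apply Lemma \ref{lem:CZ} to $\psi_1(D)f_0$. The image of the good part goes into $u$, and the balls $3Q_i$ go into $\Omega$. The rest goes into $v$, because for $m=\theta(2^k\cdot)$ the minimum in \eqref{off} is $\lesssim\min(2^k/\rho_i,\rho_i/2^k)$.

We turn to the third term. Let $V$ run over $1,2,4,\ldots$, and let $K_{k,r}$ and $\Lambda_{k,r}$ be the densities of
$$
j_1(r\xi)\,w_k(2^k\xi)\qquad\text{and}\qquad j(r\xi)\sum_V(1+V/U)^{-1}\varphi(2^kV\xi),
$$
respectively. We claim that
\begin{equation}\label{CS}
\int\frac{|K_{k,r}|^2}{\Lambda_{k,r}}\,d\eta\lesssim\gamma_kU,\qquad r\ge1 .
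\end{equation}
The integral is invariant under a common dilation. So we rescale by $2^k$, drop the subscripts of $K$ and $\Lambda$, and put $\rho=2^{-k}r$. We may assume that $\rho\ge U/2$, since otherwise $K=0$. Define
$$
\omega(y)=(1+|y|)(1+|y|/U)^{2\alpha+1},\qquad W=|\widehat{w_k}|*(1+|\cdot|)^{-M},
$$
where $\widehat{w_k}$ is the Fourier transform on $\R$ and $M$ is large. Writing $w_k=\wt\theta w_k$ and using Fourier inversion, \eqref{j2} and \eqref{wave}, we get
$$
|K(x)|\lesssim\rho^{-\alpha}(1+x)^{-\alpha}\sum_{\pm,\pm}W(\pm\rho\pm x) .
$$
To bound $\Lambda(x)$ from below, keep one term with $2|x-\rho|\le V\lesssim1+|x-\rho|$. By \eqref{transl}, the density of $j(\rho\xi)\varphi(V\xi)$ at $x$ is
$$
\frac{\A_\rho\1_{(0,V)}(x)}{\eta((0,V))}\gtrsim V^{-2\alpha-1}\min\Big\{1,\frac{V}{\sqrt{x\rho}}\Big\}^{2\alpha}\gtrsim V^{-1}(V+x+\rho)^{-2\alpha} .
$$
Since $V+x+\rho\lesssim\rho(1+|x-\rho|/U)$, it follows that $\Lambda(x)\gtrsim\rho^{-2\alpha}/\omega(x-\rho)$. As $\omega(x-\rho)\le\omega(x+\rho)$, we conclude that
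$$
\int\frac{|K|^2}{\Lambda}\,d\eta\lesssim\int_\R W^2\omega\lesssim\int_\R|\widehat{w_k}|^2\omega\le\|\widehat{w_k}\|_{L^2(\R)}\|\omega\widehat{w_k}\|_{L^2(\R)}\lesssim\gamma_kU .
$$
The last step uses \eqref{dec2}. This proves \eqref{CS}.

Now let
$$
f_1=\int_{[1,\infty)}\A_r|f_0|\,d\Pi(r),\qquad\Omega'=\{\mathfrak{M}f_1>\lambda\},
$$
where $\mathfrak{M}$ is the non-centered Hardy--Littlewood maximal operator on $X$. Then $|\Omega'|\lesssim\|f\|_1/\lambda$, and we add $\Omega'$ to $\Omega$. We have $z_k=\iint K_{k,r}(y)\A_yf_0\,d\eta(y)\,d\Pi(r)$, with $r\ge1$. By the Cauchy--Schwarz inequality, pointwise on $X$,
\begin{equation}\label{zk}
|z_k|^2\le\bigg(\iint\frac{|K_{k,r}(y)|^2}{\Lambda_{k,r}(y)}\,\A_y|f_0|\,d\eta(y)\,d\Pi(r)\bigg)\sum_V\frac{P_{2^kV}f_1}{1+V/U} .
\end{equation}
Fix a small $\delta>0$, and let $E_k$ be the set of points at distance more than $2^k\tau^\delta$ from $X\setminus\Omega'$. Outside $E_k$, \eqref{P} and the doubling property give $P_{2^kV}f_1\lesssim\tau^{(2\alpha+1)\delta}\lambda$ for all $V\ge1$. Since $\sum_V(1+V/U)^{-1}\lesssim\log\tau$, we infer from \eqref{CS} and \eqref{zk} that
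$$
\Big\|\tau\sum_{k\in\mathcal{K}}\wt\theta(2^kD)(z_k\1_{X\setminus E_k})\Big\|_2^2\lesssim\tau^2\sum_k\int_{X\setminus E_k}|z_k|^2\lesssim\tau^2U\tau^{(2\alpha+1)\delta}(\log\tau)^2\,\lambda\|f\|_1 .
$$
For small $\delta$ this is $\lesssim A^2\lambda\|f\|_1$, so this part goes into $u$.

Finally, the density of $\wt\theta$ decays rapidly. Hence, for any $M$,
$$
\tau\sum_{k\in\mathcal{K}}\int_{X\setminus\Omega'}\big|\wt\theta(2^kD)(z_k\1_{E_k})\big|\lesssim\tau^{1-M\delta}\sum_k\|w_k\|\,\|f\|_1 .
$$
By \eqref{dec1} this is $\lesssim\|f\|_1$ for large $M$, so this part goes into $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}, sufficiency part]
By the spectral theorem and Fatou's lemma we may assume that $a>0$. Let $\|F\|_{(s)}=1$. Applying \eqref{LP} to each function $\theta F(2^l\cdot)$, we get
$$
F(L)=C\sum_\tau\tau^{-s}T_\tau,\qquad T_\tau=\sum_{l\in\mathbb{Z}}T_{\tau,l},\qquad T_{\tau,l}=\wt\theta(2^{-l}L)\,G_{\tau,l}(\tau2^{-l}L),
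$$
with $G_{\tau,l}\in\G$. Fix $0<\varepsilon<s-s_\nu$ and let $A=\tau^{s_\nu+\varepsilon}$. It suffices to prove that
\begin{equation}\label{goal}
\big|\{|T_\tau f|>A\lambda\}\big|\lesssim\log\tau\,\|f\|_1/\lambda ,
\end{equation}
since a series of operators with geometrically decaying weak norms has finite weak norm. Again by Fatou's lemma, we may assume that only finitely many $l$ occur.

Decompose $f$ as in Lemma \ref{lem:CZ}. The operators $T_\tau$ are uniformly bounded on $L^2$, which takes care of $g$. Call the pair $(l,i)$ \emph{near} if $\tau^{-2N}\le2^{-l}H(\rho_i)\le\tau^{2N}$, and \emph{far} otherwise. Since $\|\wt\theta\,G_{\tau,l}(\tau\,\cdot)\|_{C^N}\lesssim\tau^N$, the bound \eqref{key} gives
$$
\sum_{(l,i)\text{ far}}\int_{X\setminus3Q_i}|T_{\tau,l}h_i|\lesssim\sum_i\|b_i\|_1\lesssim\|f\|_1 .
$$

It remains to treat $\sum_lT_{\tau,l}f^l$, where $f^l$ is the sum of those $h_i$ for which $(l,i)$ is near. Each $i$ belongs to $O(\log\tau)$ near pairs, so $\sum_l\|f^l\|_1\lesssim\log\tau\,\|f\|_1$. Lemma \ref{lem:split} gives decompositions $T_{\tau,l}f^l=u_l+v_l$ and sets $\Omega_l$. The spectral supports of the $u_l$ have bounded overlap. Therefore
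$$
\frac{1}{A^2\lambda}\Big\|\sum_lu_l\Big\|_2^2+\frac1A\sum_l\int_{X\setminus\Omega_l}|v_l|+\lambda\sum_l|\Omega_l|\lesssim\log\tau\,\|f\|_1 .
$$
Chebyshev's inequality yields \eqref{goal}. The $L^p$ bounds follow by interpolation and duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}, necessity part]
We work on $\R_+$. The case of $\R^n$ follows by taking radial functions. We shall prove two statements.
\begin{itemize}
\item[(A)] Suppose that $q\in\M$ has a real density $K$, and that $K^*(x)=\sup_{|y-x|\le1}|K(y)|$ belongs to $L^1(d\eta)$. Then there is a bounded L\'evy exponent $\psi$ such that $\psi-q$ is constant on $[1,\infty)$.
\item[(B)] Let $\delta>0$, and let $0\not\equiv\vartheta\in C_c^\infty((1,2))$ be real. There are an integer $p$ and $c>0$ such that for every large $\tau$ one can find $R_1,\ldots,R_p\ge1$ for which the density of
$$
\vartheta e^{i\tau\phi},\qquad\phi(\xi)=\sum_{l=1}^pR_l^{-\alpha}\cos(R_l\xi),
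$$
has $L^{1,\infty}(d\eta)$ quasinorm at least $c\tau^{s_\nu-\delta}$.
\end{itemize}

To see (A), choose a nonzero integrable $\Phi\ge0$ which is the density of a function vanishing on $[1,\infty)$. The square of the density of $\chi(4\,\cdot)$ will do. For $r\le1$ we have $\A_rK^*\ge|K|$. Hence $K_1=\int\A_rK^*\,\Phi(r)\,d\eta(r)$ satisfies $CK_1\ge2|K|$ for some $C$. Its transform vanishes on $[1,\infty)$. The finite measure $d\Pi=(CK_1-K)\,d\eta$, with $a=0$, therefore gives $\psi=\Pi(\R_+)+q$ there.

We pass to (B), where the implied constants may depend on $\delta$ and $\vartheta$. For a small $\varepsilon>0$ define
$$
R_1=\tau^\varepsilon,\qquad a_l=\tau R_l^{-\alpha},\qquad R_{l+1}=\tau^\varepsilon a_lR_l,\qquad V=a_pR_p,\qquad Y=a_1\cdots a_p .
$$
If $\alpha\ge1$, take $p=1$. For $\varepsilon=0$ one would then have $V=Y=\tau$. If $\alpha<1$, then for $\varepsilon=0$ one would have
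$$
\log_\tau a_l=(1-\alpha)^{l-1},\qquad\log_\tau V=\log_\tau Y=\big(1-(1-\alpha)^p\big)/\alpha .
$$
In either case we can fix $p$, and then $\varepsilon$, so that all the $a_l$ are positive powers of $\tau$ and $V^\alpha Y^{1/2}\ge\tau^{s_\nu-\delta}$.

The Jacobi--Anger expansion gives
$$
e^{i\tau\phi(\xi)}=\sum_{k\in\mathbb{Z}^p}q_ke^{iu_k\xi},\qquad u_k=\sum_lk_lR_l,\qquad q_k=q_{-k}=\prod_li^{k_l}J_{k_l}(a_l) .
$$
The terms in which some $|k_l|>2a_l$ contribute less than any power of $\tau$, because $|J_k(y)|\le(e/4)^{|k|}$ for $|k|>2y$. For large $\tau$ the remaining frequencies $u_k$ are $\tau^\varepsilon$-separated.

For large $y$ and integers $k\in[y/4,y/2]$, Debye's asymptotics \cite{Wat} read
$$
J_k(y)=\sqrt{2/\pi}\,(y^2-k^2)^{-1/4}\Big[\cos\Big(\sqrt{y^2-k^2}-k\arccos\frac ky-\frac\pi4\Big)+O(1/y)\Big] .
$$
Consecutive phases differ by an amount between $\pi/3$ and $\pi/2$. So one of any two consecutive values has modulus $\gtrsim y^{-1/2}$. Consequently, there are $\gtrsim Y$ multi-indices $k\in\prod_l[a_l/4,a_l/2]$ with $|q_k|\gtrsim Y^{-1/2}$. For them $u_k\simeq V$.

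Take such a $k$, and let $x=u_k+y$ with $y$ bounded. By \eqref{wave}, only the frequencies $\pm u_k$ matter at $x$. By \eqref{j2}, the density of $\vartheta e^{i\tau\phi}$ at $x$ equals
$$
Cq_kx^{-\alpha}\Big[\int\vartheta(\xi)\xi^\alpha\cos(y\xi-\pi\alpha/2)\,d\xi+O(1/x)\Big]+O(\tau^{-M}),
$$
where $C\neq0$ and $M$ is arbitrary. The integral is a nonzero continuous function of $y$, so it is bounded away from zero on some fixed interval. Thus the density has modulus $\gtrsim V^{-\alpha}Y^{-1/2}$ on a set of $\eta$-measure $\gtrsim YV^{2\alpha}$. This proves (B).

To conclude, choose real bumps $\wt\vartheta_m$, $m\ge1$, with disjoint supports in $(1,2)$, and nonzero real bumps $\vartheta_m$ on whose supports $\wt\vartheta_m=1$. Let $\phi_m$ be given by (B) for $\vartheta_m$, $\delta=1/m$ and $\tau=\tau_m$. By \eqref{wave}, the function $K^*$ associated with $\wt\vartheta_m\phi_m$ is bounded in $L^1(d\eta)$ independently of $\tau_m$. We can therefore fix $0<\epsilon_m<1$, independently of the $\tau_m$, so that (A) applies to $q=\sum_m\epsilon_m\wt\vartheta_m\phi_m$. Let $\psi$ be the resulting exponent.

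Put $y_m=\tau_m/\epsilon_m$ and $F_m(z)=e^{iy_mz}F_0(z)$, where $F_0\in C_c^\infty(\R_+)$ equals $1$ on $\psi([1,2])$. Up to a unimodular constant, $F_m(L)$ maps the density of $\vartheta_m$ to the density of $\vartheta_me^{i\tau_m\phi_m}$. If the $\tau_m$ were chosen large enough, then $y_m\to\infty$ and the weak norm of $F_m(L)$ is at least $y_m^{s_\nu-2/m}$. On the other hand, $\|F_m\|_{(s)}=O(y_m^s)$. Thus for $s<s_\nu$ the weak norm of $F(L)$ is not controlled by $\|F\|_{(s)}$. The closed graph theorem for quasi-Banach spaces now gives (b).
\end{proof}

\section{Maximal operators and the vertical $g$-function} \label{sec:max}

Given a L\'evy exponent $\psi$, put $W_t=e^{-tL}$ and
$$
W_*f=\sup_{t>0}|W_tf|,\qquad g_\psi(f)=\Big\|\frac{\partial}{\partial t}W_tf\Big\|_{L^2(\R_+,t\,dt)} .
$$
For the heat semigroup these operators are of weak type $(1,1)$, see \cite{BHNV} for the Bessel case. For general $\psi$ they are bounded on $L^2$, with absolute constants \cite{St2}.

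We also consider discrete time. For a probability measure $\mu$ on $[0,\infty)$ let $S_\mu=\int\A_r\,d\mu(r)$. In $\R^n$ this is the convolution with an arbitrary rotation invariant probability measure. By \cite{St1}, the operator $f\mapsto\sup_k|S_\mu^kf|$ is bounded on $L^2$ with an absolute constant.

\begin{thm}\label{thm:max}
Let $\nu>-1/2$. Let $X=(\R_+,d\eta_\nu)$, or $X=\R^n$ with $n=2\nu+2$. The following holds for all $\psi$ and $\mu$, with constants depending only on $\nu$.
\begin{itemize}
\item[(a)] $W_*$ and $g_\psi$ are of weak type $(1,1)$.
\item[(b)] $f\mapsto\sup_{k\ge0}|S_\mu^kf|$ is of weak type $(1,1)$.
\item[(c)] $\|LW_t\|_{L^1\to L^1}\lesssim1/t$ for $t>0$, and $\|S_\mu^k-S_\mu^{k+1}\|_{L^1\to L^1}\lesssim1/k$ for $k\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal{T}$ be any of the three operators in (a) and (b). By the $L^2$ bounds and Lemma \ref{lem:CZ}, it suffices to show that
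\begin{equation}\label{horm}
\int_{X\setminus3Q_i}\mathcal{T}h_i\lesssim\|b_i\|_1 .
\end{equation}

Let $h\in L^2$. At almost every point where $h$ vanishes,
\begin{equation}\label{var}
W_*h+g_\psi(h)\lesssim\sum_{m=1,2}\int_0^\infty\big|(tL)^mW_th\big|\,\frac{dt}t .
\end{equation}
For $W_*$ this is the fundamental theorem of calculus. For $g_\psi$ it is the inequality $\|u\|_2\le\|u\|_1+\|u'\|_1$ in the variable $\log t$. Further,
\begin{equation}\label{pieces}
z^me^{-z}=\sum_{l\in\mathbb{Z}}F_{m,l}(2^{-l}z),\qquad\operatorname{supp}F_{m,l}\subset I,\quad\|F_{m,l}\|_{C^N}\lesssim2^{-|l|} .
\end{equation}
Integrating \eqref{key} against $dt/t$ and summing in $l$ gives \eqref{horm} for $W_*$ and $g_\psi$.

For (b) we may assume that $\mu$ is not the point mass at $0$. Then $S_\mu=\mathrm{Id}-L$, where $\psi$ has $a=0$ and $\Pi=\mu|_{\R_+}$. By \eqref{j1}, $0\le\psi\le2-c$ with $c=c(\nu)>0$. On $[0,2-c/2]$ we have $|1-z|\le e^{-c'z}$ for some $c'>0$. Hence, for $0<z\le2-c$,
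$$
z(1-z)^k=\sum_{l\le2}F^k_l(2^{-l}z),\qquad\operatorname{supp}F^k_l\subset I,\quad\|F^k_l\|_{C^N}\lesssim2^l(1+k2^l)^{-2} .
$$
The sums of these norms over $k\ge0$ are bounded uniformly in $l$. Outside $3Q_i$ we have
$$
\sup_k|S_\mu^kh_i|\le\sum_{k\ge0}\big|L(\mathrm{Id}-L)^kh_i\big| .
$$
So \eqref{horm} follows again from \eqref{key}.

Item (c) is a consequence of the same two decompositions and Proposition \ref{prop:ker}(a).
\end{proof}

\begin{cor}
Let $n\ge2$, and let $\mu$ be a rotation invariant probability measure on $\R^n$. For every measure preserving action of $\R^n$ on a probability space and every integrable $f$, the averages $\int f(x\cdot\omega)\,d\mu^{*k}(x)$ converge for almost every $\omega$ as $k\to\infty$.
\end{cor}

\begin{proof}
Calder\'on's principle \cite{Cal} transfers Theorem \ref{thm:max}(b) to the action. By \eqref{j1}, the point $-1$ is not in the spectrum of the averaging operator. Convergence for $f$ in the dense subspace $L^2$ therefore follows from \cite{St1}.
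\end{proof}

\section{Power weights and the exotic setting} \label{sec:exo}

The exotic Bessel operator is $B_\nu^{\textrm{exo}}=x^{-2\nu}B_{-\nu}\,x^{2\nu}$, see \cite{NSS,LN}. Let $\nu<1/2$, and let $\psi$ be a L\'evy exponent of order $-\nu$. The maximal operator and the $g$-function of the semigroup $\exp(-t\psi(\sqrt{B_\nu^{\textrm{exo}}}))$ are
$$
\wt W_*f=x^{-2\nu}W_*(y^{2\nu}f),\qquad\wt g_\psi(f)=x^{-2\nu}g_\psi(y^{2\nu}f),
$$
where the operators on the right are those of order $-\nu$. The heat semigroup case was treated in \cite{LN}, together with the Poisson maximal operator.

\begin{thm}\label{thm:exo}
On the measure space $(\R_+,x^\delta dx)$ the following holds, with constants independent of $\psi$.
\begin{itemize}
\item[(a)] If $\nu>-1/2$ and $0<\delta\le2\nu+1$, then $W_*$ and $g_\psi$ are of weak type $(1,1)$.
\item[(b)] If $\nu<1/2$ and $2\nu<\delta<1$, then $\wt W_*$ and $\wt g_\psi$ are of weak type $(1,1)$.
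\end{itemize}
\end{thm}

Item (b) covers the natural measure $d\eta_\nu$ for all $\nu<0$. This includes the range $\nu\le-1$, in which that measure is infinite near the origin.

\begin{proof}
The case $\delta=2\nu+1$ of (a) is Theorem \ref{thm:max}. Let $\mathcal{T}$ be $W_*$ or $g_\psi$ of some order $\kappa>-1/2$, and let $d\in\R$. We show that $f\mapsto x^d\,\mathcal{T}(y^{-d}f)$ is of weak type $(1,1)$ with respect to $x^\delta dx$ provided that
$$
\gamma:=2\kappa+1-\delta-d\in(0,2\kappa+1) .
$$
The choices $(\kappa,d)=(\nu,0)$ and $(\kappa,d)=(-\nu,-2\nu)$ then give (a) and (b).

Let $f$ be bounded with compact support in $\R_+$, and put $h=y^{-d}f$. For $x\in[2^i,2^{i+1})$ write $h=h_i^{\mathrm{loc}}+h_i^{\mathrm{glob}}$, where $h_i^{\mathrm{loc}}=h\1_{[2^{i-1},2^{i+2}]}$. All powers of the variable are essentially constant on $[2^{i-1},2^{i+2}]$. So the local parts are handled by applying Theorem \ref{thm:max} for each $i$ and summing.

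For the global parts, let $\mu_{m,t}$ be the measure of $(t\psi)^me^{-t\psi}$, and put
$$
\Gamma=\sum_{m=1,2}\int_0^\infty|\mu_{m,t}|\,\frac{dt}t .
$$
By \eqref{pieces} and Proposition \ref{prop:ker}(b),(c), we have $\Gamma((\rho,2\rho])\lesssim1$ for all $\rho>0$. If $y$ is in the support of $h_i^{\mathrm{glob}}$, then $|x-y|\ge y/2$. Hence \eqref{var} gives
$$
\mathcal{T}h_i^{\mathrm{glob}}(x)\lesssim\int\A_r\big(|h|\1_{(0,2r]}\big)(x)\,d\Gamma(r)=:\mathcal{R}h(x) .
$$
Since $y^2+r^2-2yr\cos t\ge r^2\sin^2t$ and $0<\gamma<2\kappa+1$, formula \eqref{transl} shows that $\A_r(x^{-\gamma})\lesssim r^{-\gamma}$. By the symmetry of $\A_r$,
$$
\int\mathcal{R}h\;x^{-\gamma}\,d\eta_\kappa\lesssim\int|h(y)|\int_{[y/2,\infty)}r^{-\gamma}\,d\Gamma(r)\,d\eta_\kappa(y)\lesssim\int|h(y)|\,y^{-\gamma}\,d\eta_\kappa(y) .
$$
This says that $f\mapsto x^d\,\mathcal{R}h$ is bounded on $L^1(x^\delta dx)$, which completes the proof.
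\end{proof}

\end{document}
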